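\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\HS}{\mathcal H}
\newcommand{\Oo}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathbf J}
\newcommand{\PP}{\mathsf P}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\m}{\mathfrak m}
\newcommand{\git}{/\!\!/}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\step}[2]{\smallskip\noindent{\bf Step #1.} \textit{#2}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
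\newtheorem{example}[theorem]{Example}

\title{Homology of formal deformations of singular symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
This article computes the Hochschild homology of formal deformation
quantizations of singular symplectic quotients. For every Hamiltonian action
of a compact connected Lie group and every invariant star product with quantum
moment map, we show that the Hochschild complex of the quantized convolution
algebra localizes to a constructible complex on the reduced space, and we
determine its stalks. For Berezin star products on projective manifolds we
obtain a closed formula: the Hochschild homology is the twisted equivariant
Borel--Moore homology of the space of loops of the complexified action on the
semistable set. At a regular value of the moment map this is orbifold
homology. As a consequence we determine the space of traces. At a singular
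value its dimension is no longer the number of components of the inertia space.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let a compact Lie group $K$ act on a symplectic manifold $M$ with moment map
$\mu$. If $0$ is a regular value, the quotient $X=\mu^{-1}(0)/K$ is a
symplectic orbifold. Neumaier, Pflaum, Posthuma and Tang \cite{NPPT} computed
the Hochschild homology of the quantized convolution algebra of such an
orbifold. It is the homology of the inertia orbifold, so that traces
correspond to the components of the latter. Their motivation was index theory
on the singular spaces produced by reduction, of which orbifolds are the
simplest. In this paper we treat arbitrary values of the moment map, and we
make no assumption on the singularities of $X$.

As for orbifolds, the algebra to be studied has to remember the isotropy
groups. We take the convolution algebra of the action, deform it by an
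invariant star product, and impose the quantum moment map equations by Koszul
variables. The result is a differential graded algebra $\B$ over
$\C((\hbar))$. The usual quantum Hamiltonian reduction is the degree zero
homology of a corner of $\B$.

The first part of the computation is local. The Hochschild complex of $\B$
localizes to a complex of sheaves $\HS$ on $X$. Near a point with isotropy
group $H$ and symplectic slice $N$, the quantized smooth functions contain
the twisted algebraic differential operators on the stack $[N/H_\C]$. We prove
that this inclusion induces an isomorphism in Hochschild homology. It follows
that $\HS$ is constructible, and that its stalks are twisted Borel--Moore
homology groups of the inertia stacks of the $[N/H_\C]$
(Theorem~\ref{general}). In particular, $HH_j(\B)$ is finite dimensional for
all $j$ if $X$ is compact. This holds for every symplectic manifold and every
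invariant star product with quantum moment map.

The second part is global. Let $M$ be projective, let $G=K_\C$, and let
$M^{ss}$ be the semistable set. Consider the space of loops
\[
 Z=\{(g,y)\in G\times M^{ss}\mid gy=y\}
\]
of the complexified action. For the Berezin star products, which depend on a
complex combination $\lambda$ of equivariant line bundles, we prove
\begin{equation}\label{intro}
 HH_j(\B)\cong H^{BM,K}_{j+\dim K}(Z,\LL_\lambda)\otimes\C((\hbar)),
\end{equation}
where $\LL_\lambda$ is an explicit local system of rank one
(Theorem~\ref{global}). This is a Kempf--Ness theorem for Hochschild
homology. The left hand side is built from smooth functions near
$\mu^{-1}(0)$, while the right hand side sees all semistable orbits,
including those which do not meet $\mu^{-1}(0)$. For a general symplectic
manifold we obtain the sheaf $\HS$ and its stalks, but we do not prove a
closed formula such as \eqref{intro}.

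Finally, \eqref{intro} determines the space of traces. For the space of
equilateral $2n$-gons in $\R^3$ and generic $\lambda$, there are exactly
$1+\frac12\binom{2n}{n}$ independent traces, although the inertia space of
the real quotient is connected.

Let us describe the relation to earlier work. Quantizations of singular
quotients by homological reduction were constructed by
Bordemann--Herbig--Pflaum \cite{BHP}. The Hochschild homology of undeformed
convolution algebras of compact group actions is studied in \cite{PPT}. The
passage from Poisson homology to Hochschild homology goes back to
\cite{BG,NT}, and we use the noncommutative Poisson homology of \cite{NPPT}.
On the algebraic side, the expression of the Hochschild homology of
$\D$-modules on a stack by its inertia stack is due to Ben-Zvi--Nadler
\cite{BN}, building on Drinfeld--Gaitsgory \cite{DG}. We recall it in
Proposition~\ref{loops}. Our finiteness argument for polynomial Poisson
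homology extends the holonomicity argument of Etingof--Schedler \cite{ES} to
all degrees. That differential operators sit inside star products with
separation of variables is contained in \cite{Ka}; see also \cite{CLL}.

What is new is the comparison between the smooth and the algebraic theory at a
singular point, and its consequences. The methods used for orbifolds do not
give it, because the classical Hochschild homology is no longer a de Rham
complex. We do not compute that homology. Instead we show, by an explicit
homotopy, that flat functions contribute nothing to its Poisson homology.

\section{Preliminaries}

\subsection{Notation}
The following conventions hold throughout.
\begin{itemize}
\item $K$ is a compact connected Lie group of dimension $d$. Its
 complexification is $G$, with Lie algebra $\g$.
\item $(M,\omega)$ is a Hamiltonian $K$-manifold with moment map $\mu$, and
 $X=\mu^{-1}(0)/K$, with its stratification by orbit types \cite{SL}.
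\item $\F=\C((\hbar))$.
\item $E$ runs through the finite sums of isotypic components of $L^2(K)$,
 and $\mathsf A_E=\Lambda\g\otimes\End E$.
\item Complexes are graded homologically. The total Hochschild complex of a
 dg algebra $A$ with coefficients in a bimodule $Q$ is $C(A,Q)$, and
 $C(A)=C(A,A)$. Tensor products of spaces of smooth functions or of power
 series are completed.
\end{itemize}

\subsection{Quantization of the quotient}
Let $\star$ be an invariant bidifferential star product on $M$, with
$[f,g]_\star=i\hbar\{f,g\}+O(\hbar^2)$. Let
$\J=\J_0+\hbar\J_1+\cdots$ be a quantum moment map, that is, an equivariant
linear map $\g\to C^\infty(M)[[\hbar]]$ with
$[\J(\xi),f]_\star=\hbar\,\xi f$. Its leading term $\J_0$ is $\pm i\mu$,
according to sign conventions. Such pairs exist, and are classified in
\cite{RW}.

For an invariant open set $U$ put $A=(C^\infty(U)[[\hbar]],\star)$, and form
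the convolution algebra $(A\otimes\Lambda\g)\rtimes K$. The generator of
$\Lambda\g$ corresponding to $\xi$ is denoted by $\theta_\xi$ and has degree
one. Each $\xi$ also defines a multiplier $\hat\xi$, and
$\J(\xi)-\hbar\hat\xi$ commutes with $A$. There is a unique differential
which is a derivation, vanishes on $A\rtimes K$ and satisfies
\[
 \partial\theta_\xi=\J(\xi)-\hbar\hat\xi .
\]
Cutting down by the idempotent of the group algebra which projects onto $E$
gives a unital dg algebra
\[
 \B^\hbar_E(U)\cong\big(C^\infty(U)[[\hbar]]\otimes\mathsf A_E\big)^K .
\]
In this description $\partial$ is the Koszul differential for right
$\star$-multiplication by $\J$, plus $\hbar$ times a constant operator on
$\mathsf A_E$. Invariant functions are closed elements of degree zero.

\begin{definition}
Let $\B_E$ be obtained from the compactly supported elements of
$\B_E^\hbar(M)$ by inverting $\hbar$. The \emph{quantized convolution
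algebra} of $X$ is $\B=\bigcup_E\B_E$.
\end{definition}

For $E=\C$ one has $H_0(\B^\hbar_\C(U))=(A/A\star\J(\g))^K$, the usual
quantum reduction. Hochschild $p$-chains of $\B_E$ are Laurent series of
$K^{p+1}$-equivariant smooth maps $M^{p+1}\to\mathsf A_E^{\otimes(p+1)}$ with
a common compact support, and $C(\B)=\bigcup_EC(\B_E)$.

\subsection{Localization}
Sheafify $U\mapsto C(\B_E^\hbar(U))$ on $M/K$ and invert $\hbar$. This gives
a complex $\HS_E$ of fine sheaves, whose sections are germs of chains along
the diagonal. Put $\HS=\varinjlim_E\HS_E$. The next lemma is a version of
Teleman's localization, cf.~\cite[Sec.~3]{NPPT}.

\begin{lemma}\label{localization}
One has $HH_j(\B_E)\cong\mathbb H^{-j}_c(X,\HS_E)$ and
$HH_j(\B)\cong\mathbb H^{-j}_c(X,\HS)$.
\end{lemma}
\begin{proof}
The map $C(\B_E)\to\Gamma_c(M/K,\HS_E)$ is surjective, and its kernel
consists of the chains vanishing near the diagonal of $(M/K)^{p+1}$. Choose
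a locally finite family of invariant formal functions $\phi_i,\psi_i$ with
small supports and $\sum\phi_i\star\psi_i=1$. Omitting $\star$, the operators
\[
 a_0\otimes\cdots\otimes a_p\mapsto\sum a_0\phi_{i_1}\otimes
 \psi_{i_1}a_1\phi_{i_2}\otimes\cdots\otimes\psi_{i_j}a_j\phi_{i_{j+1}}
 \otimes\psi_{i_{j+1}}\otimes a_{j+1}\otimes\cdots\otimes a_p
\]
form a presimplicial homotopy from the identity to the map with value
$\sum\psi_{i_0}a_0\phi_{i_1}\otimes\cdots\otimes\psi_{i_p}a_p\phi_{i_0}$.
The homotopy is compatible with $\partial$ and preserves the kernel. The
last map annihilates any given element of the kernel once the supports are
small enough. So the kernel is acyclic.

Where $\mu\neq0$, the element $c=|\mu|^{-2}\sum_a\mu_a\theta_a$, formed with
an orthonormal basis, has invertible differential. Thus $1$ is a boundary in
$\B_E^\hbar(U)$, and $\HS_E$ is acyclic outside $X$.
\end{proof}

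\subsection{Differential operators and spaces of loops}\label{alg}
Let $Y$ be a smooth complex $G$-variety with a good quotient $Y\git G$, and
let $k\supset\C$ be a field. Let $\lambda=\sum\lambda_iL_i$ be a $k$-linear
combination of $G$-linearized line bundles. It defines a sheaf $\D_\lambda$
of twisted differential operators on $Y_k$, with a moment map
$\g\to\D_\lambda$ given by the Lie derivative. If $Y$ is affine, the
construction above, applied to $A=\D_\lambda(Y)$ with $\hbar=1$, gives dg
algebras $\B_{\lambda,E}(Y)$ over $k$ with union $\B_\lambda(Y)$.

Put $Z=\{(g,y)\in G\times Y\mid gy=y\}$. Let $\chi_i(g,y)$ be the scalar by
which $g$ acts on the fiber of $L_i$ at $y$, and let $\LL_\lambda$ be the
rank one connection $d+\sum\lambda_i\,d\log\chi_i$ on $Z$. The inversion
$g\mapsto g^{-1}$ exchanges $\LL_\lambda$ and its dual. With $\omega_Z$ the
dualizing complex and $(\ )_{hG}$ the derived coinvariants, put
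\[
 \mathbf C(Y,\lambda)=R\Gamma_{dR}(Z,\omega_Z\otimes\LL_\lambda)_{hG}[-d],
 \qquad H^\Lambda_j(Y,\lambda)=H_j\,\mathbf C(Y,\lambda).
\]
This is the renormalized homology of the inertia stack $[Z/G]$ in the sense
of \cite[Sec.~9]{DG}. It depends only on the stack $[Y/G]$ and on $\lambda$,
and it is finite dimensional in each degree. For $k=\C$ the comparison
theorem for regular connections gives
\begin{equation}\label{betti}
 H^\Lambda_j(Y,\lambda)\cong H^{BM,K}_{j+d}(Z,\LL_\lambda):=
 H^{BM}_{j+d}(Z\times_K\mathbb E,\LL_\lambda),
\end{equation}
where $\mathbb E$ is a compact, sufficiently connected free $K$-manifold. The
dual space is the equivariant cohomology with compact supports
$H^{j+d}_{K,c}(Z,\LL_\lambda)$.

Write $O=\C[t_1,\dots,t_m]$, and let $D$ be the algebra of differential
operators on $\mathbb A^m=\operatorname{Spec}O$.

\begin{proposition}\label{loops}
{\rm (Cf.~\cite[Thm.~1.4]{BN}.)} Let $X'\subset Y\git G$ be affine and open,
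with preimage $Y'$.
\begin{enumerate}
\item One has $C(\B_\lambda(Y'))\simeq\mathbf C(Y',\lambda)$, naturally in
$X'$.
\item Let $k=\C$, and let $X'\subset\mathbb A^m$ be a closed embedding. There
is a complex $\mathcal M$ of right $D$-modules, bounded below and with regular
holonomic homology, such that
\[
 C\big(\B_\lambda(Y'),\mathcal F\otimes_O\B_\lambda(Y')\big)\simeq
 \mathcal M\otimes^L_D\mathcal F
\]
naturally in the $O$-flat left $D$-module $\mathcal F$.
\end{enumerate}
\end{proposition}
\begin{proof}
We go through the argument in order to include the twist. Write
$\B'=\B_\lambda(Y')$. A dg $\B'$-module is a complex of weakly equivariant
$\D_\lambda$-modules, with homotopies $\theta_\xi$ between the two actions of
$\g$. These are the complexes which describe the equivariant derived category
and its operations in \cite{BL} and \cite[Sec.~7.6]{BD}.

For a bimodule $Q$, the quotient $Q/[\B',Q]$ is formed in three stages. The
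first is restriction to the diagonal, $\Delta^*Q=Q/[\Oo(Y'),Q]$. Vector fields
act on the result by commutators. The twists on the two sides cancel, so
$\Delta^*Q$ is a complex of ordinary right $\D$-modules. The second stage
takes coinvariants of vector fields. The third takes coinvariants for the
diagonal action of $G$ and of the $\theta_\xi$. The first stage sends free
bimodules to induced $\D$-modules, and the second sends these on to free
$\Lambda\g$-modules. Hence the derived functors compose, and the bar
resolution gives a natural equivalence
\[
 C(\B',Q)\simeq R\Gamma_{dR}(Y',L\Delta^*Q)_{hG}.
\]

Now take $Q=\B'=\Lambda\g\otimes\Oo(G)\otimes\D_\lambda(Y')$. The module
$\Oo(G)\otimes\D_\lambda(Y')$ is the direct image of a rank one module under
the embedding $G\times Y'\to G\times Y'\times Y'$ given by the graph of the
action. The operator $\partial$ is its de Rham differential along $G$, with
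$d$-forms placed in degree zero. By base change, $L\Delta^*\B'$ is the direct
image of $\omega_Z\otimes\LL[-d]$ under $Z\to Y'$. Here $\LL$ compares the two
trivializations of the twist over $Z$, one coming from the action of $g$ and
one from the equation $gy=y$. For $L_i$ they differ by $\chi_i$. So $\LL$ is
$\LL_\lambda$ or its dual, which proves (1).

Assertion (2) follows from the projection formula. The complex $\mathcal M$
is obtained by taking derived coinvariants of the direct image
$\mathcal M_0$ of $\omega_Z\otimes\LL_\lambda[-d]$ on $\mathbb A^m$. It is
filtered with quotients $H_i(BG)[i]\otimes\mathcal M_0$, and $\mathcal M_0$
is bounded and regular holonomic.
\end{proof}

\subsection{The local model}\label{model}
Let $x\in\mu^{-1}(0)$ have isotropy group $H$ and symplectic slice $V$, and
let $\m$ be an invariant complement to $\h$ in the Lie algebra of $K$. By the
Marle--Guillemin--Sternberg normal form \cite{SL}, a neighbourhood of $Kx$ is
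isomorphic to a neighbourhood of $K/H$ in
\[
 M_0=K\times_H(\m^*\times V),
\]
the reduction of $T^*K\times V$ by $H$. An invariant compatible complex
structure turns $V$ into a representation $N$ of $H_\C$. Put
$Y_0=G\times_{H_\C}N$, so that $[Y_0/G]=[N/H_\C]$. The map
$(\nu,v)\mapsto(i\nu,v,\bar v)$ embeds $M_0$ as a real form of
\[
 T^*Y_0=G\times_{H_\C}(\m_\C^*\times N\times N^*).
\]
With suitable normalizations, the canonical bracket and moment map restrict
to $i\{\ ,\ \}$ and $\J_0$. We write $\C[M_0]=\Oo(T^*Y_0)$ and call its
elements polynomials. The coordinates on $V$ get \emph{weight} one, and the
coordinates on $\m^*$ and the $\theta_\xi$ get weight two. The invariant
$\rho=|\nu|^2+|v|^4$ has weight four. A \emph{ball} is a set
$U=\{\rho<r\}\subset M_0$.

Characters of $H$ define equivariant line bundles on $Y_0$, and their
differentials span $(\h_\C^*)^H$. So each
$\lambda\in(\h_\C^*)^H[[\hbar]]$ defines an algebra $\D_\lambda(Y_0)$ over
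$\F$. An invariant connection on $G\to G/H_\C$ induces connections on $TY_0$
and on these line bundles. The associated symbol calculus transports the
product and the moment map of $\D_\lambda(Y_0)$ to
\[
 \star_\lambda=\sum_j\hbar^jC_j(\lambda),\qquad
 \J_\lambda=\J_0+\hbar\J_1(\lambda).
\]
Each $C_j(\lambda)$ is a bidifferential operator of weight $-2j$ with
polynomial coefficients, and is polynomial in $\lambda$. The parameter enters
only through the curvature, so it does not occur in $C_0$ or $C_1$. For
$\xi\in\h$ the function $\J_1(\lambda)(\xi)$ has the value $\pm\lambda(\xi)$
at $x$. These formulas extend to smooth functions on $M_0$. After rescaling
the $\theta_\xi$ by $\hbar$, they give
\begin{equation}\label{inclusion}
 \B_{\lambda,E}(Y_0)\cong(\C[M_0]\otimes\mathsf A_E)^K\otimes_\C\F
 \ \subset\ \B^\hbar_E(U)[\hbar^{-1}].
\end{equation}

\begin{lemma}\label{normal}
On a ball around $Kx$, the pair $(\star,\J)$ is equivariantly equivalent to
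$(\star_\lambda,\J_\lambda)$ for some $\lambda\in(\h_\C^*)^H[[\hbar]]$.
\end{lemma}
\begin{proof}
We use the induction underlying the classification in \cite{RW}. Suppose that
the products agree modulo $\hbar^{n+1}$ and the moment maps modulo $\hbar^n$.
For $n=1$ this can be arranged because the Poisson brackets agree.

The difference of the products in order $n+1$ is an invariant Hochschild
cocycle. Its coboundary part is removed by an equivalence $1+\hbar^{n+1}S$,
where $S$ is made invariant by averaging. The rest is given by a closed
invariant two-form $\beta$. Let $\phi$ be the difference of the moment maps
in order $n$. The identity $[\J(\xi),f]=\hbar\,\xi f$ in order $n+1$ says
that $(\beta,\phi)$, suitably normalized, is a cocycle of the Cartan model.

Its class in $H^2_K(U)=(\h_\C^*)^H$ is $\phi(x)|_\h$. We make this class
vanish by changing $\lambda$ in order $\hbar^{n-1}$, which preserves the
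inductive hypothesis. Then $(\beta,\phi)$ is the Cartan differential of an
invariant one-form. If $v$ is the $\omega$-dual vector field, suitably
normalized, the equivalence $\exp(\hbar^nv)$ removes $\beta$ and $\phi$. It
leaves at most a coboundary in order $n+1$, which is removed as before.
\end{proof}

\section{Hochschild homology of the classical algebra}

In this section and the next we fix a local model, a ball $U$ and a
representation $E$. Put
\[
 R=\C[M_0]^K,\qquad B=(\C[M_0]\otimes\mathsf A_E)^K,
\]
and equip $B$ with the Koszul differential $\partial_0$ of $\J_0$. The
algebra $R$ is central in $B$, and $B$ is a finitely generated $R$-module.
Choose real homogeneous generators $f_1=\rho,f_2,\dots,f_m$ of $R$, of weights
$w_1,\dots,w_m$. We write $R^\infty,B^\infty$ for the versions with smooth
coefficients on $U$, and $\hat R,\hat B$ for the versions with Taylor series
along $Kx$. The latter are the products of the weight spaces of $R$ and $B$.
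Finally, put $\PP=HH_\bullet(B)$.

We use two classical theorems. The first is due to Malgrange \cite[Ch.~VI]{Ma}:
the smooth functions on an open subset of $\R^n$ are flat over the
polynomials, and a submodule of $(C^\infty)^r$ generated by polynomial vectors
is closed. The second is due to Schwarz \cite{Sch}: a smooth invariant of a
representation of a compact group is a smooth function of the generators of
the polynomial invariants.

\begin{proposition}\label{basechange}
Each $\PP_j$ is a finitely generated $R$-module. The algebras $R^\infty$ and
$\hat R$ are flat over $R$, and the natural maps
\[
 R^\infty\otimes_R\PP\to HH_\bullet(B^\infty),\qquad
 \hat R\otimes_R\PP\to HH_\bullet(\hat B)
\]
are isomorphisms.
\end{proposition}
\begin{proof}
Since $B^e=B\otimes B^{op}$ is finite over $R\otimes R$, there is a semi-free
resolution $Q\to B$ over $B^e$ with finitely many generators in each degree.
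This gives the first assertion. The statements about $\hat B$ follow because
$C(\hat B)$ is the product of the weight spaces of $C(B)$. For $B^\infty$ we
proceed in three steps.

\step{1}{Flatness.}
Equivariant functions on $U$ are $H$-equivariant functions on a ball in
$\m^*\times V$. Let $S$ and $S^\infty$ be the polynomial and the smooth
functions on that ball, and let $T$ be a finitely generated equivariant
$S$-module. By Malgrange's theorem, $T\otimes_SS^\infty$ is a Fr\'echet space
in which the image of $T$ is dense. By averaging,
\begin{equation}\label{dense}
 T^H=0\quad\Longrightarrow\quad(T\otimes_SS^\infty)^H=0 .
\end{equation}
For a finitely generated $R$-module $T'$ and $i>0$, the module
$\Tor_i^R(T',S)$ has no invariants. Therefore
$\Tor^R_i(T',R^\infty)=(\Tor_i^R(T',S)\otimes_SS^\infty)^H=0$, and $R^\infty$
is flat. Applying \eqref{dense} to the kernel and the cokernel of
$B\otimes_RS\to S\otimes\mathsf A_E$ gives $B^\infty=B\otimes_RR^\infty$.

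\step{2}{The diagonal.}
Step 1 also applies to $K\times K$ acting on $U\times U$. So
$R_2^\infty=C^\infty(U\times U)^{K\times K}$ is flat over $R\otimes R$, and
the completed enveloping algebra of $B^\infty$ is
$B^e\otimes_{R\otimes R}R_2^\infty$. By Schwarz's theorem, an element of
$R_2^\infty$ has the form $\phi(f(x_1),f(x_2))$. If it vanishes on the
diagonal, Hadamard's lemma shows that it lies in the ideal generated by the
$f_j(x_1)-f_j(x_2)$. Thus $R\otimes_{R\otimes R}R_2^\infty=R^\infty$. It
follows that $Q^\infty=Q\otimes_{R\otimes R}R_2^\infty$ is a semi-free
resolution of $B^\infty$ by nuclear Fr\'echet bimodules.

\step{3}{Comparison.}
The completed tensor product with a nuclear Fr\'echet space is exact. Hence
$C(B^\infty,Q^\infty)\to C(B^\infty)$ is a quasi-isomorphism. Since $Q^\infty$
is semi-free, so is
\[
 C(B^\infty,Q^\infty)\to B^\infty\otimes_{B^e}Q
 =R^\infty\otimes_R(B\otimes_{B^e}Q).
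\]
By flatness, the last complex has homology $R^\infty\otimes_R\PP$.
\end{proof}

\section{Noncommutative Poisson homology}

\subsection{The Poisson differential}
Deform $B$, $B^\infty$ and $\hat B$ by $(\star_\lambda,\J_\lambda)$, and let
$\mathsf b$ be the total Hochschild differential. The coefficient of $\hbar$
in $\mathsf b$ induces a differential $d_\Pi$ on the classical Hochschild
homology. This is the noncommutative Poisson differential of
\cite[Sec.~4]{NPPT}, extended to the dg setting. It has weight $-2$.

For an invariant function $g$, let $m_g$ be left $\star$-multiplication by
$g$ on the first tensor factor. Let $\iota_g$ be the alternating sum of the
insertions of $g$ as a new tensor factor. With graded commutators one has
(cf.~\cite[1.3.3]{Lo})
\begin{align*}
 [\mathsf b,m_g](a_0\otimes\cdots\otimes a_p)&=
 \pm[a_p,g]_\star\star a_0\otimes a_1\otimes\cdots\otimes a_{p-1},\\
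 [\mathsf b,\iota_g](a_0\otimes\cdots\otimes a_p)&=
 \pm\textstyle\sum_ia_0\otimes\cdots\otimes[g,a_i]_\star\otimes\cdots
 \otimes a_p .
\end{align*}
Both right hand sides are divisible by $\hbar$. Their leading terms are
obtained by replacing the commutator by the Hamiltonian vector field of $g$.

On classical Hochschild homology we therefore have operators
$\sigma_j=[d_\Pi,f_j]$ of degree $-1$ and $\iota_l=\iota_{f_l}$ of degree
$+1$. They are $R^\infty$-linear, preserve $\PP$, and have weights $w_j-2$
and $w_l$. We rescale $\iota_l$ by a constant and put $L_l=[d_\Pi,\iota_l]$.
The two formulas then give, for smooth $\phi$ and $g\in R^\infty$,
\begin{align}
 d_\Pi(\phi(f)c)&=\phi(f)\,d_\Pi c+\textstyle\sum_j(\partial_j\phi)(f)\,
 \sigma_jc,\label{leibniz}\\
 L_l(gc)&=\{f_l,g\}c+g\,L_lc .\label{lie}
\end{align}
In particular,
\begin{equation}\label{cartan}
 \sigma_j\iota_l+\iota_l\sigma_j=[L_l,f_j]=\{f_l,f_j\}.
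\end{equation}
Moreover, every invariant polynomial in the ideal generated by $\J_0$ acts on
$\PP$ by zero. Indeed, it is $\partial_0z$ for a central element $z\in B$ of
degree one, and multiplication by $z$ is a homotopy.

The only geometric input is the following standard fact.

\begin{lemma}\label{hamiltonian}
Let $p$ be a zero of $\J_0$ which either lies in $M_0$ or has a closed
$G$-orbit in $T^*Y_0$. A tangent vector at $p$ which is fixed by the isotropy
group and annihilated by $d\J_0$ is a linear combination of the Hamiltonian
vectors of $f_1,\dots,f_m$.
\end{lemma}
\begin{proof}
The symplectically dual covector is fixed by the isotropy group and vanishes
on the orbit. It extends to an invariant section of the conormal bundle of
the orbit. Since taking invariants is exact, that section is the differential
of an invariant function. This function is a polynomial, or in the real case
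a smooth function, of the $f_l$.
\end{proof}

\subsection{Polynomial coefficients}

\begin{proposition}\label{finite}
The homology of $(\PP,d_\Pi)$ is finite dimensional in each degree.
\end{proposition}
\begin{proof}
Let $O$ act on $\PP$ by $t_j\mapsto f_j$. By \eqref{leibniz}, $d_\Pi$ is a
differential operator of order one. It therefore induces a differential
\[
 c\otimes P\mapsto d_\Pi c\otimes P+\textstyle\sum_j\sigma_jc\otimes
 \partial_jP
\]
on $\mathcal E=\PP\otimes_OD$. This is a complex of coherent right
$D$-modules with $\mathcal E\otimes^L_DO=(\PP,d_\Pi)$. The de Rham homology
of a holonomic module is finite dimensional \cite[Ch.~3]{HTT}. So it suffices
to show that the homology modules of $\mathcal E$ are holonomic.

For the order filtration, shifted by the degree, the associated graded
complex is $\PP[\eta_1,\dots,\eta_m]$ with differential $\sum\sigma_j\eta_j$.
By \eqref{cartan}, its homology is annihilated by $\sum_j\{f_l,f_j\}\eta_j$
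for every $l$. It is also supported over
$\mathfrak M=\J_0^{-1}(0)\git G\subset\mathbb A^m$. Thus the characteristic
varieties lie in the set $\Sigma$ of pairs $(t,\eta)$ such that
$t\in\mathfrak M$ and $\eta$ annihilates all Hamiltonian vectors at $t$.

Let $\Sigma'$ be an irreducible component of $\Sigma$, and let $\mathfrak M'$
be the closure of its projection to $\mathfrak M$. The closed orbits over
general points of $\mathfrak M'$ have a common isotropy type. Hence
$\mathfrak M'$ is dominated by a subvariety of $\J_0^{-1}(0)$ whose points
have closed orbits and one and the same isotropy group. Tangent vectors to
this subvariety satisfy the hypothesis of Lemma~\ref{hamiltonian}. By generic
smoothness, the span of the Hamiltonian vectors at a general point of
$\mathfrak M'$ contains the tangent space of $\mathfrak M'$. The general
fiber of $\Sigma'$ therefore has dimension at most $m-\dim\mathfrak M'$, and
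$\dim\Sigma'\leq m$.
\end{proof}

\subsection{Flat coefficients}
Let $\I\subset R^\infty$ be the ideal of functions which are flat along $Kx$.
By Borel's lemma and Proposition~\ref{basechange}, $\I$ is flat over $R$ and
\begin{equation}\label{borel}
 0\to\I\otimes_R\PP\to R^\infty\otimes_R\PP\to\hat R\otimes_R\PP\to0
\end{equation}
is an exact sequence of complexes.

\begin{proposition}\label{flat}
The complex $(\I\otimes_R\PP,d_\Pi)$ is acyclic.
\end{proposition}
\begin{proof}
We construct a null-homotopic endomorphism and show that it is bijective. The
graded algebra $R'=R[\tau^{\pm1}]/(\tau^2-\rho)$ is flat over $R$, and it
acts on $\I$ by $\tau=\sqrt\rho$. All operators above extend to
$R'\otimes_R\PP$ by the Leibniz rule.

\step{1}{A homotopy.}
Put $g_l=\{f_l,\rho\}\rho^{-w_l/2}\in R'$. This element has weight $2-w_l$.
Write $g_l=\phi_l(f)$, where $\phi_l$ is a polynomial times a power of
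$t_1^{1/2}$. Every element of $\I$ is the product of a smooth invariant and a
function of $\rho$ which is flat at zero \cite[Ch.~V, Lemme~2.4]{To}. It thus
has the form $\Phi(f)$ with $\Phi$ flat along $t_1=0$. Since $\phi_l\Phi$ is
smooth, \eqref{leibniz} holds on $\I\otimes_R\PP$ also for $\phi=\phi_l$. So
\[
 T=\Big[d_\Pi,\sum_lg_l\iota_l\Big]=\sum_lg_lL_l+
 \sum_{l,j}(\partial_j\phi_l)(f)\,\sigma_j\iota_l
\]
is a null-homotopic endomorphism of $\I\otimes_R\PP$. The same formula
defines a weight preserving operator on $R'\otimes_R\PP$. By \eqref{lie},
\begin{equation}\label{symbol}
 T(uc)=\mathcal V(u)\,c+u\,Tc\qquad(u\in\I\text{ or }u\in R',\
 c\in R'\otimes_R\PP),
\end{equation}
where $\mathcal V=\sum_lg_l\{f_l,\cdot\}$.

\step{2}{An expanding vector field.}
Let $\mathsf e$ be the Euler vector field of the weight grading. As $|\mu|^2$
annihilates $\PP$, equation \eqref{symbol} remains true if we redefine
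\[
 \mathcal V=\sum_lg_l\{f_l,\cdot\}+\rho^{-1}|\mu|^2\,\mathsf e .
\]
This is a real invariant vector field of weight zero on $M_0\setminus Kx$,
and
\[
 \mathcal V\rho=\sum_l\rho^{-w_l/2}\{f_l,\rho\}^2+4|\mu|^2 .
\]
We claim that this function is positive. At a zero $p\notin Kx$ of $\mu$, the
vector $\mathsf e(p)$ is fixed by the isotropy group. It is annihilated by
$d\mu$ because $\mu$ is homogeneous. Since $\mathsf e\rho=4\rho\neq0$,
Lemma~\ref{hamiltonian} gives an index $l$ with $\{f_l,\rho\}(p)\neq0$. This
proves the claim. By homogeneity, $\mathcal V\log\rho\geq\epsilon$ for some
$\epsilon>0$.

\step{3}{Bijectivity.}
Let $Q$ be any finitely generated graded $R$-module, and let $T$ be a weight
preserving operator on $R'\otimes_RQ$ satisfying \eqref{symbol}. We show that
the induced operator on $\I\otimes_RQ$ is bijective.

Suppose first that $Q$ is free of rank $r$. After rescaling the basis by
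powers of $\tau$, the operator is $\mathcal V+A$ on $\I^r$, where $A$ is a
matrix of weight zero. Use $\log\rho$ as a coordinate on
$M_0\setminus Kx\cong\{\rho=1\}\times\R$. The first factor is compact, and
$\mathcal V$ and $A$ are invariant under translation in the second. Flat
functions are those which, with all derivatives, decay faster than any
exponential as $\log\rho\to-\infty$.

The backward flow of $\mathcal V$ preserves $U\setminus Kx$. In time $s$ it
decreases $\log\rho$ by at least $\epsilon s$. By Gronwall's inequality, the
derivatives of this flow and of the solution of the linear equation defined by
$A$ grow at most exponentially in $s$. Hence
$\int_0^\infty e^{-s(\mathcal V+A)}u\,ds$ converges in $\I^r$ for every
$u\in\I^r$. This integral is a two-sided inverse of $\mathcal V+A$.

In general, choose an exact sequence $0\to Q_1\to Q_0\to Q\to0$ of finitely
generated graded modules with $Q_0$ free. The operator $T$ lifts to
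$R'\otimes_RQ_0$, and the lift preserves $R'\otimes_RQ_1$. Surjectivity for
$Q$ follows from the free case. It therefore also holds for $Q_1$. As $\I$ is
flat, the snake lemma gives injectivity for $Q$.

We apply this to $Q=\PP_j$ for all $j$. A complex with a null-homotopic
automorphism is acyclic.
\end{proof}

\begin{theorem}\label{poisson}
The maps $HH_\bullet(B)\to HH_\bullet(B^\infty)\to HH_\bullet(\hat B)$ are
quasi-isomorphisms with respect to $d_\Pi$.
\end{theorem}
\begin{proof}
For the second map this follows from \eqref{borel} and
Proposition~\ref{flat}. The composite is the map from the sum to the product
of the weight spaces of $\PP$. By Proposition~\ref{finite}, only finitely
many weights contribute to the homology in each degree.
\end{proof}

\section{Hochschild homology of the quantized algebra}

\subsection{The local computation}
We denote by $C(B)[[\hbar]]$, $C(B^\infty)[[\hbar]]$ and
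$C(\hat B)[[\hbar]]$ the complexes with the deformed differential
$\mathsf b$. The second of these is $C(\B_E^\hbar(U))$.

\begin{theorem}\label{local}
For every ball $U$ and every $\lambda\in(\h_\C^*)^H[[\hbar]]$, the inclusion
\eqref{inclusion} and the Taylor expansion induce quasi-isomorphisms
\[
 C(\B_{\lambda,E}(Y_0))\to C(\B^\hbar_E(U))[\hbar^{-1}]\to
 C(\hat B)((\hbar)).
\]
These complexes have finite dimensional homology over $\F$ in each degree.
\end{theorem}
\begin{proof}
For a complex $C$ of $\hbar$-adically complete modules without
$\hbar$-torsion, put
\[
 (\eta C)_j=\{c\in\hbar^{-j}C_j\mid\mathsf bc\in\hbar^{1-j}C_{j-1}\}.
\]
This complex is again complete, and $\eta C[\hbar^{-1}]=C[\hbar^{-1}]$. Its
reduction modulo $\hbar$ is naturally quasi-isomorphic to $H_\bullet(C/\hbar)$
with the Bockstein differential \cite[Prop.~6.12]{BMS}, which in our case is
$d_\Pi$. By Theorem~\ref{poisson}, the maps
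\[
 C(B)((\hbar))\to C(B^\infty)((\hbar))\to C(\hat B)((\hbar))
\]
are therefore quasi-isomorphisms.

It remains to compare $C(\B_{\lambda,E}(Y_0))=C(B)\otimes_\C\F$ with
$C(B)((\hbar))$. In each degree the weight spaces of $C(B)$ are finite
dimensional. So $C(B)\otimes_\C\F$ consists exactly of the series of bounded
weight. The perturbation $\mathsf b-\mathsf b_0$ of the classical
differential $\mathsf b_0$ is divisible by $\hbar$, and all its terms lower
the weight by at least two.

Choose a weight preserving contraction of $(C(B),\mathsf b_0)$ onto $\PP$. The
homological perturbation lemma gives a contraction of $C(B)[[\hbar]]$ onto
$\PP[[\hbar]]$, none of whose maps raises the weight. The new differential is
$\hbar(d_\Pi+\hbar\delta)$, where all terms of $\delta$ lower the weight by at
least two. Next choose a contraction of $(\PP,d_\Pi)$ onto its homology
$\PP'$, with a homotopy of weight two, and perturb it by $\hbar\delta$. The
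resulting maps raise the weight by at most two.

After inverting $\hbar$ we obtain a contraction of $C(B)((\hbar))$ onto
$\PP'((\hbar))$ which preserves the series of bounded weight. By
Proposition~\ref{finite}, $\PP'$ is finite dimensional in each degree, so all
elements of $\PP'((\hbar))$ have bounded weight. Hence both complexes
contract onto $\PP'((\hbar))$.
\end{proof}

\subsection{Arbitrary symplectic manifolds}

\begin{theorem}\label{general}
Let a compact connected Lie group $K$ act on a symplectic manifold $M$ with
moment map $\mu$, and let $(\star,\J)$ be an invariant star product with
quantum moment map. Then
\[
 HH_j(\B)\cong\mathbb H_c^{-j}(X,\HS),
\]
and the homology sheaves of $\HS$ are locally constant of finite rank on the
strata of $X$. At a point with isotropy group $H$ and symplectic slice $N$,
their stalks are
\[
 H_j(\HS_x)\cong H^\Lambda_j(G\times_{H_\C}N,\lambda),
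\]
where $\lambda$ is given by Lemma~\ref{normal}. If $X$ is compact, then
$HH_j(\B)$ is finite dimensional over $\F$ for every $j$.

The same statements hold for each $\B_E$ and $\HS_E$, with stalks
$HH_j(\B_{\lambda,E}(Y_0))$.
\end{theorem}
\begin{proof}
The first assertion is Lemma~\ref{localization}. By Lemma~\ref{normal} we may
compute $\HS_E$ near $x$ in the local model. Letting $U$ shrink in
Theorem~\ref{local} shows that $C(\B_{\lambda,E}(Y_0))\to\HS_{E,x}$ is a
quasi-isomorphism. Passing to the union over $E$ and applying
Proposition~\ref{loops} gives the stalk of $\HS$.

Near $x$, the stratum through $x$ is $V^H$. Translations by $V^H$ preserve
$\star_\lambda$, $\J_\lambda$ and the polynomials. Hence the map from the
constant complex $C(\B_{\lambda,E}(Y_0))$ to $\HS_E$ is a quasi-isomorphism at
all nearby points of the stratum. This proves local constancy. Finally, $X$
is Whitney stratified \cite{SL}. If it is compact, it has a finite
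triangulation compatible with the strata \cite{Go}, and finite dimensionality
follows.
\end{proof}

\subsection{Projective manifolds}
Let now $M$ be a smooth projective $G$-variety with an ample linearized line
bundle $L$. A $K$-invariant metric of positive curvature on $L$ determines
$\omega$ and $\mu$. Put $Y=M^{ss}$. By the theorem of Kempf--Ness and Kirwan
\cite{Ki}, the inclusion of $\mu^{-1}(0)$ induces a homeomorphism
$X\cong Y\git G$. Moreover, points of $\mu^{-1}(0)$ have closed $G$-orbits in
$Y$, and their isotropy groups in $G$ are the complexifications of those
in $K$.

Let $\lambda=\sum\lambda_iL_i$ with $\lambda_i\in\C$, and choose invariant
metrics on the $L_i$. Let $\psi$ and $\psi_i$ be the local potentials
$-\log|\cdot|^2$ of holomorphic frames of $L$ and $L_i$, and put
\[
 \Psi=\hbar^{-1}\psi+\textstyle\sum\lambda_i\psi_i .
\]
By Karabegov's theorem \cite{Ka}, there is a unique star product with the
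following properties. Holomorphic functions act on the left by pointwise
multiplication, and $\partial\Psi/\partial z_j$ acts on the left as
$e^{-\Psi}\circ\partial/\partial z_j\circ e^{\Psi}$. The corresponding
statements with antiholomorphic functions and derivatives hold on the right.
We call it the \emph{Berezin star product with parameter $\lambda$}.

By these properties, the Berezin symbol $\sigma(P)=e^{-\Psi}P(e^\Psi)$ is an
equivariant homomorphism from the holomorphic differential operators twisted
by $\hbar^{-1}L+\lambda$ to $(C^\infty((\hbar)),\star)$. Let $\J(\xi)$ be
$\hbar$ times the symbol of the Lie derivative along $\xi$. This is a quantum
moment map. Indeed, let a real $\xi$ act by the vector field $v+\bar v$. Then
$\hbar^{-1}\J(\xi)$ acts on the left as $\hbar^{-1}\J(\xi)+v$. By invariance
of the metrics, it acts on the right as $\hbar^{-1}\J(\xi)-\bar v$.

\begin{theorem}\label{global}
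For the Berezin star product with parameter $\lambda$ one has
\[
 HH_j(\B)\cong H^{BM,K}_{j+d}(Z,\LL_\lambda)\otimes_\C\F ,
\]
where $Z=\{(g,y)\in G\times M^{ss}\mid gy=y\}$.
\end{theorem}
\begin{proof}
For an invariant section $s$ of $L^n$ with $n>0$, the set $Y'=\{s\neq0\}$ is
the preimage of an affine open set $X'\subset X$. The symbol gives a chain map
\begin{equation}\label{compare}
 C\big(\B_{\hbar^{-1}L+\lambda}(Y')\big)\to\Gamma(X',\HS),
\end{equation}
natural in $X'$. We show in Steps 1--3 that it is a quasi-isomorphism. The
section $s$ trivializes the twist by $L$ equivariantly. So the source of
\eqref{compare} is $C(\B_\lambda(Y'))\otimes_\C\F$, and we may take
$\psi=-\frac1n\log|s|^2$.

\step{1}{Passage to holomorphic coefficients.}
Embed $X'$ in $\mathbb A^m$. In Proposition~\ref{loops}\,(2), take for
$\mathcal F$ the holomorphic functions on Stein open subsets of $\C^m$, and
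sheafify. This gives a complex $\HS^{an}$ supported on $X'$, which is
equivalent to the analytic de Rham complex of $\mathcal M$. The map
\eqref{compare} factors through a map of sheaves
$\HS^{an}\otimes\F\to\HS|_{X'}$. For $x\in X'$ put
\[
 C_x(Y')=C\big(\B_\lambda(Y'),\hat\Oo_{X',x}\otimes_{\Oo(X')}
 \B_\lambda(Y')\big).
\]
The homology of $\mathcal M$ is regular holonomic. Hence $\HS^{an}$ is
algebraically constructible, and the comparison theorems \cite[Ch.~7]{HTT}
say that
\[
 C(\B_\lambda(Y'))\to R\Gamma(X',\HS^{an})\qquad\text{and}\qquad
 \HS^{an}_x\to C_x(Y')
\]
are quasi-isomorphisms. By constructibility, $R\Gamma$ commutes with
$\otimes_\C\F$. So it suffices to show that $\HS^{an}_x\otimes\F\to\HS_x$ is
a quasi-isomorphism.

Let $y\in\mu^{-1}(0)$ lie over $x$, with isotropy group $H$. Let $\hat C$ be
the Hochschild complex of the Taylor series along $Ky$ of elements of $\B$.
By Lemma~\ref{normal} and Theorem~\ref{local}, $\HS_x\to\hat C$ is a
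quasi-isomorphism. We are thus reduced to proving the same for the map
\begin{equation}\label{stalk}
 C_x(Y')\otimes\F\to\hat C
\end{equation}
induced by the symbol.

\step{2}{Passage to the slice.}
The covector $\partial\psi(y)$ is fixed by $H$. It vanishes on the orbit $Gy$
because $\mu(y)=0$. As in Lemma~\ref{hamiltonian}, it equals $dh(y)$ for some
$h\in\Oo(X')$. Conjugation by $e^{h/\hbar}$ is an automorphism of
$\D_\lambda(Y')\otimes\F$ which is equivariant and fixes the functions and the
moment map. Composing \eqref{stalk} with it replaces $\psi$ by $\psi-h$. We
may therefore assume that $\partial\psi(y)=0$.

Luna's slice theorem \cite{Lu} gives equivariant \'etale maps
$Y'\leftarrow Y''\to Y_0=G\times_{H_\C}N$ which are pulled back from \'etale
maps of the affine quotients. After shrinking $Y''$, the $L_i$ are pulled back
from $Y_0$. We obtain maps
\[
 C_x(Y')\to C_x(Y'')\leftarrow C_x(Y_0),
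\]
compatible with the maps to $\hat C$. They are quasi-isomorphisms. Indeed,
filter by the order of differential operators, giving $\theta_\xi$ order one.
On the associated graded complexes, the coefficient bimodule is unchanged,
and the algebra is extended along an \'etale extension of a central
subalgebra. This extension acts centrally on the coefficients. Since the
diagonal of an \'etale map is open and closed, the Hochschild homology does
not change, cf.~\cite{WG}.

The inclusion $C(\B_\lambda(Y_0))\to C_x(Y_0)$ is a quasi-isomorphism as well.
The Euler vector field of $N$ is an invariant element of $\D_\lambda(Y_0)$.
Its commutator acts on both complexes by a null-homotopic operator, namely by
the degree along $N$. The quotient complex is an increasing union of sums of
spaces $\prod_iQ_i/\bigoplus_iQ_i$, where $Q=\bigoplus_iQ_i$ is a finitely
generated graded $\Oo(Y_0)^G$-module. The degree operator is bijective on
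these spaces, so the quotient is acyclic.

\step{3}{Taylor series.}
It remains to treat $C(\B_\lambda(Y_0))\otimes\F\to\hat C$. Identify
neighbourhoods of $Ky$ in $Y'$ and $Y_0$, and describe $\D_\lambda(Y_0)$ by
the symbol calculus of Section~\ref{model}. In this description the Berezin
symbol has the form
\[
 \sigma=\kappa^*+\hbar\,\kappa^*S_1+\hbar^2\kappa^*S_2+\cdots,
\]
where the $S_j$ are differential operators and $\kappa=\partial\psi$, viewed
as a smooth map from a neighbourhood of $Ky$ to $T^*Y_0$.

Since $\partial\psi(y)=0$, the map $\kappa$ sends $Ky$ onto the real form
$K/H$ of the orbit $G/H_\C$ in the zero section. Since
$\partial\bar\partial\psi$ is nondegenerate, the complexified differential of
$\kappa$ is bijective. So $\kappa^*$ identifies equivariant power series
along $G/H_\C$ with equivariant Taylor series along $Ky$. It follows that, for
each $E$, the symbol extends to an isomorphism from the deformed algebra
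$\hat B[[\hbar]]$ of the model $Y_0$ onto the Taylor algebra of $\B_E^\hbar$.
Under this isomorphism our map is the composite in Theorem~\ref{local}. Hence
\eqref{stalk} and \eqref{compare} are quasi-isomorphisms.

\step{4}{Gluing.}
Finitely many sets $X'$ cover $X$, and their intersections are of the same
form. The sheaves $\HS$ are fine, and $\mathbf C(\,\cdot\,,\lambda)$ satisfies
Mayer--Vietoris. Taking \v Cech complexes in \eqref{compare}, and using
Lemma~\ref{localization} and Proposition~\ref{loops}\,(1), gives
\[
 HH_j(\B)\cong H_j^\Lambda(Y,\hbar^{-1}L+\lambda),
\]
where the right hand side is taken over $\F$. An element fixing a semistable
point acts on the fiber of $L$ by a root of unity, since some power of $L$ has
an invariant section which does not vanish there. So the function $\chi$
associated to $L$ is locally constant on $Z$, and
$\LL_{\hbar^{-1}L+\lambda}=\LL_\lambda$. The theorem now follows from
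\eqref{betti}.
\end{proof}

\section{Traces on the quantized algebra}

\subsection{The space of traces}
By a trace on $\B_E$ we mean a continuous $\F$-linear functional on the degree
zero part which vanishes on commutators and on the image of $\partial$. A
trace on $\B$ is a compatible family of such functionals.

\begin{corollary}\label{traces}
If $X$ is compact, the traces on $\B$ and on each $\B_E$ form finite
dimensional spaces. This applies in particular to the usual quantum reduction
$H_0(\B_\C)$. In the situation of Theorem~\ref{global}, the space of traces
on $\B$ is
\[
 H^{d}_{K,c}(Z,\LL_\lambda)\otimes_\C\F .
\]
\end{corollary}
\begin{proof}
A trace vanishes on all Hochschild boundaries by continuity. Conversely,
$HH_0(\B_E)$ is finite dimensional by Theorem~\ref{general}. By the open
mapping theorem for LF-spaces, every linear functional on it is continuous on
$\B_E$. So the traces form the dual of $HH_0$, and Theorems~\ref{general}
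and~\ref{global} apply.
\end{proof}

\subsection{Examples}

\begin{example}(Regular values.)
Suppose in Theorem~\ref{global} that $0$ is a regular value. Then $G$ acts
properly on $M^{ss}$ with finite isotropy groups, and $Z/G$ is the inertia
orbifold $\tilde X$. The functions $\chi_i$ are locally constant, so
$\LL_\lambda$ is trivial. The map $[Z/K]\to[Z/G]$ is an oriented bundle with
fiber $G/K\cong\R^d$. Hence
\[
 HH_j(\B)\cong H_j(\tilde X,\F).
\]
By Poincar\'e duality on each sector, this is the group
$H^{\dim X-j}_{\mathrm{orb},c}(X,\F)$ found in \cite[Sec.~5]{NPPT}. Traces
correspond to the components of $\tilde X$.
\end{example}

\begin{example}(Equilateral polygons.)
Let $K=SO(3)$ act on $M=(\mathbb P^1)^{2n}$, where $n\geq2$. Let $L_i$ be the
tangent bundle of the $i$-th factor, and let $L=\bigotimes L_i$. Then $X$ is
the space of equilateral $2n$-gons in $\R^3$. A configuration is semistable if
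at most $n$ of its points coincide.

There are $c=\frac12\binom{2n}{n}$ semistable orbits with nontrivial isotropy.
They are indexed by the sets $I\subset\{1,\dots,2n\}$ with $|I|=n$ and
$1\in I$, and consist of two points of multiplicity $n$. Their isotropy group
is $\C^*$, on which $\LL_\lambda$ has monodromy $e^{\pm2\pi i\lambda_I}$, where
\[
 \lambda_I=\sum_{i\in I}\lambda_i-\sum_{i\notin I}\lambda_i .
\]

Suppose that no $\lambda_I$ is an integer. Then the closed part of $Z$ over
these orbits has no twisted homology. So $HH_\bullet(\B)$ is the Borel--Moore
homology of the non-separated quotient of the free locus in $M^{ss}$. That
quotient contains as an open subset the smooth projective polygon space $X_+$
with side lengths $(1+\epsilon,1,\dots,1)$. The complement has one component
for each $I$, on which the points indexed by $I$ coincide and the remaining
ones are not all equal. Each such component is a $\mathbb P^{n-2}$. The
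homology of $X_+$ is concentrated in even degrees \cite{Kl}, so the long exact
sequence of the open subset splits. With $P_t$ the Poincar\'e polynomial, we
obtain
\[
 \sum_j\dim HH_j(\B)\,t^j=P_t(X_+)+c\,(1+t^2+\dots+t^{2n-4}).
\]
In particular there are exactly $1+c$ independent traces. On the other hand,
all isotropy groups in $\mu^{-1}(0)$ are connected, so the inertia space of
the real quotient is connected. The additional traces come from semistable
orbits which are not closed.

For $\lambda=0$, each of the $c$ special orbits contributes the homology of
$S^1\times BS^1$. Then $\dim HH_j(\B)=c$ for all large $j$. So at a singular
value, unlike at a regular one, the Hochschild homology depends on the
quantization.
\end{example}

\begin{thebibliography}{NPPT}

\bibitem[BD]{BD} A.~Beilinson and V.~Drinfeld, \emph{Quantization of Hitchin's
integrable system and Hecke eigensheaves}, preprint.

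\bibitem[BN]{BN} D.~Ben-Zvi and D.~Nadler, \emph{Nonlinear traces},
arXiv:1305.7175.

\bibitem[BL]{BL} J.~Bernstein and V.~Lunts, \emph{Localization for derived
categories of $(\g,K)$-modules}, J. Amer. Math. Soc. \textbf{8} (1995).

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic
Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018).

\bibitem[BHP]{BHP} M.~Bordemann, H.-C.~Herbig and M.J.~Pflaum, \emph{A
homological approach to singular reduction in deformation quantization},
arXiv:math-ph/0603078.

\bibitem[BG]{BG} J.-L.~Brylinski and E.~Getzler, \emph{The homology of algebras
of pseudo-differential symbols and the noncommutative residue}, $K$-Theory
\textbf{1} (1987).

\bibitem[CLL]{CLL} K.~Chan, N.C.~Leung and Q.~Li, \emph{Quantizable functions
on K\"ahler manifolds and non-formal quantization}, arXiv:2210.02008.

\bibitem[DG]{DG} V.~Drinfeld and D.~Gaitsgory, \emph{On some finiteness
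questions for algebraic stacks}, Geom. Funct. Anal. \textbf{23} (2013).

\bibitem[ES]{ES} P.~Etingof and T.~Schedler, \emph{Poisson traces and
$D$-modules on Poisson varieties}, with an appendix by I.~Losev, Geom. Funct.
Anal. \textbf{20} (2010).

\bibitem[Go]{Go} M.~Goresky, \emph{Triangulation of stratified objects}, Proc.
Amer. Math. Soc. \textbf{72} (1978).

\bibitem[HTT]{HTT} R.~Hotta, K.~Takeuchi and T.~Tanisaki, \emph{$D$-modules,
perverse sheaves, and representation theory}, Birkh\"auser, 2008.

\bibitem[Ka]{Ka} A.~Karabegov, \emph{Deformation quantizations with separation
of variables on a K\"ahler manifold}, Comm. Math. Phys. \textbf{180} (1996).

\bibitem[Ki]{Ki} F.~Kirwan, \emph{Cohomology of quotients in symplectic and
algebraic geometry}, Princeton Univ. Press, 1984.

\bibitem[Kl]{Kl} A.~Klyachko, \emph{Spatial polygons and stable configurations
of points in the projective line}, in: Algebraic geometry and its
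applications, Vieweg, 1994.

\bibitem[Lo]{Lo} J.-L.~Loday, \emph{Cyclic homology}, Springer, 1992.

\bibitem[Lu]{Lu} D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France
\textbf{33} (1973).

\bibitem[Ma]{Ma} B.~Malgrange, \emph{Ideals of differentiable functions},
Oxford Univ. Press, 1966.

\bibitem[NT]{NT} R.~Nest and B.~Tsygan, \emph{Algebraic index theorem}, Comm.
Math. Phys. \textbf{172} (1995).

\bibitem[NPPT]{NPPT} N.~Neumaier, M.J.~Pflaum, H.B.~Posthuma and X.~Tang,
\emph{Homology of formal deformations of proper \'etale Lie groupoids},
J. Reine Angew. Math. \textbf{593} (2006).

\bibitem[PPT]{PPT} M.J.~Pflaum, H.B.~Posthuma and X.~Tang, \emph{On the
Hochschild homology of convolution algebras of proper Lie groupoids},
arXiv:2009.03216.

\bibitem[RW]{RW} T.~Reichert and S.~Waldmann, \emph{Classification of
equivariant star products on symplectic manifolds}, Lett. Math. Phys.
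\textbf{106} (2016).

\bibitem[Sch]{Sch} G.~Schwarz, \emph{Smooth functions invariant under the
action of a compact Lie group}, Topology \textbf{14} (1975).

\bibitem[SL]{SL} R.~Sjamaar and E.~Lerman, \emph{Stratified symplectic spaces
and reduction}, Ann. of Math. \textbf{134} (1991).

\bibitem[To]{To} J.-C.~Tougeron, \emph{Id\'eaux de fonctions
diff\'erentiables}, Springer, 1972.

\bibitem[WG]{WG} C.~Weibel and S.~Geller, \emph{\'Etale descent for Hochschild
and cyclic homology}, Comment. Math. Helv. \textbf{66} (1991).

\end{thebibliography}
\end{document}
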